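\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,colortbl,array}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\crg}{cr}
\DeclareMathOperator{\lcr}{lcr}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\title{$k$-planar partitions of the complete convex graph\\ and the density of two-layer drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is \emph{$k$-planar} if each edge crosses at most $k$ others. Let $\theta_k(n)$ be the least number of $k$-planar subgraphs that partition the complete graph on $n$ points in convex position. Aichholzer et al.\ constructed partitions with about $n/\sqrt{2k}$ parts and asked whether this is optimal up to lower-order terms. We show that it is. Moreover, $\theta_k(n)=\lceil n/s\rceil$ whenever $k=\binom{s-1}{2}$ and $n/s$ exceeds an absolute constant. Consequently, for every sufficiently large fixed $p$, the $p$-page local crossing number of $K_n$ is $n^2/(2p^2)+O(n)$, and we find its exact value when $p$ divides $n$. The proofs rest on edge bounds for two-layer $k$-planar graphs. We determine the leading constant in their maximum number of edges, and the best constant in the two-layer Crossing Lemma.
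\end{abstract}

\section{Introduction}

A \emph{convex graph} is a graph drawn with its vertices on a circle and its edges as chords. A drawing is \emph{$k$-planar} if none of its edges crosses more than $k$ others. We write $\theta_k(n)$ for the least number of $k$-planar subgraphs into which the edges of the complete convex graph on $n$ vertices can be partitioned. Opening the circle into a line and giving each subgraph its own halfplane turns such a partition into a book drawing of $K_n$, so we call the parts \emph{pages}. The \emph{$p$-page local crossing number} $\lcr_p(K_n)$ is the least $k$ with $\theta_k(n)\le p$. (Book drawings with few crossings per edge are also studied as stack layouts with defects \cite{BBD26}.)

In 1979, Bernhart and Kainen \cite{BK79} proved that $\theta_0(n)=\lceil n/2\rceil$ for $n\ge4$. In 2021, Aichholzer, Obenaus, Orthaber, Paul, Schnider, Steiner, Taubner, and Vogtenhuber \cite{AOO} proved that $\theta_1(n)=\lceil n/3\rceil$ for $n\ge5$. By putting $s$ consecutive slopes of the regular $n$-gon on each page, they also showed that
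\begin{equation}\label{eq:upper}
\theta_k(n)\le\left\lceil \frac ns\right\rceil\qquad\text{whenever } s\ge 2 \text{ and } k\ge\binom{s-1}{2}.
\end{equation}
This is about $n/\sqrt{2k}$ pages. Their general lower bound was $(n-1)/(4.93\sqrt k)$, and they posed the following problem.

\begin{ques}[\cite{AOO}]\label{ques}
Is the upper bound \eqref{eq:upper} tight up to lower-order terms?
\end{ques}

The usual lower bound divides the number of diagonals of the $n$-gon by the largest number that fit on one page. \'Abrego, Dandurand, Fern\'andez-Merchant, Lagoda, and Sapozhnikov \cite{ADFLS} determined the latter number for $k\le4$, which gives $\theta_3(n)\ge 2n/9-O(1)$ and $\theta_4(n)\ge n/5-O(1)$. In 2025, Pfister \cite{P25} bounded it by $(\sqrt2+o(1))\sqrt k\,n$ as $k\to\infty$, which gives
\[
\theta_k(n)\ge\left(\frac12-o(1)\right)\frac{n}{\sqrt{2k}}.
\]
This approach cannot close the gap, because one page can hold about $\sqrt k\,n$ edges \cite{ADFLS}, whereas the pages in \eqref{eq:upper} hold only about $\sqrt{k/2}\,n$.

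In Section \ref{sect:transfer}, we answer Question \ref{ques} affirmatively. Given $k\ge0$, let $r=r(k)$ be the positive integer with $\binom r2\le k<\binom{r+1}2$, and put
\begin{equation}\label{eq:alpha}
\alpha_k:=\frac kr+\frac{r+3}{2}=\sqrt{2k}+O(1).
\end{equation}
Thus $r+1\le\alpha_k<r+2$, and $\alpha_k=s$ when $k=\binom{s-1}2$.

\begin{thm}\label{thm:general}
For all $k\ge0$ and $n\ge4$,
\[
\frac{n}{\alpha_k}-6\le\theta_k(n)\le\left\lceil\frac{n}{\lfloor\alpha_k\rfloor}\right\rceil .
\]
\end{thm}

In Section \ref{sect:exact}, we remove the additive constant once the number of pages is large. This gives exact values for infinitely many $k$ (see Table \ref{table:values}).

\begin{thm}\label{thm:exact}
There is an absolute integer constant $p_0$ such that $\theta_k(n)\ge n/\alpha_k$ whenever $n>p_0\alpha_k$. In particular, if $s\ge2$, $k=\binom{s-1}{2}$, and $n>p_0s$, then
\[
\theta_k(n)=\left\lceil\frac ns\right\rceil .
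\]
\end{thm}

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & $\binom{s-1}{2}$\\
\hline
Lower bound & $\lceil\frac n2\rceil$ & $\lceil\frac n3\rceil$ & $\frac{3n}{10}-O(1)$ & \cellcolor[gray]{0.85}$\lceil\frac n4\rceil$ & $\frac n4-O(1)$ & $\frac{2n}9-O(1)$ & \cellcolor[gray]{0.85}$\lceil\frac n5\rceil$ & \cellcolor[gray]{0.85}$\lceil\frac ns\rceil$\\
\hline
Upper bound & $\lceil\frac n2\rceil$ & $\lceil\frac n3\rceil$ & $\lceil\frac n3\rceil$ & \cellcolor[gray]{0.85}$\lceil\frac n4\rceil$ & $\lceil\frac n4\rceil$ & $\lceil\frac n4\rceil$ & \cellcolor[gray]{0.85}$\lceil\frac n5\rceil$ & \cellcolor[gray]{0.85}$\lceil\frac ns\rceil$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds on $\theta_k(n)$ for large $n$. The lower bounds for $k\ge2$ are proved here, and shading marks the new exact values. A computer-assisted lower bound of $3n/10$ for $k=2$ was announced in \cite{AOO}.}
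\label{table:values}
\end{table}

For general $k$, the two bounds in Theorem \ref{thm:general} leave a factor $1+O(1/\sqrt k)$ in the coefficient of $n$, which we do not resolve. Since $p_0$ does not depend on $k$, Theorem \ref{thm:exact} also applies to books with a fixed number of pages. We deduce the following in Section \ref{sect:fixed}.

\begin{thm}\label{thm:lcr}
Let $p\ge p_0$ and $n=sp-j$, where $s\ge2$ and $0\le j<p$. Then
\[
\binom{s-1}{2}-\frac{(s-2)j}{p}\le\lcr_p(K_n)\le\binom{s-1}{2}.
\]
Hence $\lcr_p(K_n)=\binom{n/p-1}{2}$ if $p$ divides $n$, and $\lcr_p(K_n)=n^2/(2p^2)+O(n)$ for fixed $p\ge p_0$.
\end{thm}

We have not tried to optimize $p_0$. Some restriction is needed, as $\lcr_1(K_n)=\lfloor (n-2)^2/4\rfloor$. Theorem \ref{thm:lcr} cannot be obtained by averaging a bound on the total number of crossings. Indeed, there are $p$-page drawings of $K_n$ with at most $\frac{2}{p^2}\binom n4+O(n^3)$ crossings \cite{DPS13}, and their average edge is crossed at most $n^2/(3p^2)+O(n)$ times.

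Our starting point is the method that \'Abrego et al.\ \cite{ADFLS} used for book crossing numbers: bound the size of a page with few crossings per edge, discarding the edges that come for free, and add over all pages. They discard the sides of the polygon. We discard all edges that are not long, and what remains of a page is essentially a \emph{two-layer graph}, that is, a bipartite graph drawn with straight edges and with its two vertex classes on two parallel lines. Let $b_k(n)$ be the maximum number of edges of a $k$-planar two-layer graph on $n$ vertices. The next theorem connects $b_k$ to $\theta_k$.

\begin{thm}\label{thm:transfer}
Let $k\ge0$, $n\ge4$, and $N=n-2\lfloor n/3\rfloor-1$. Then
\[
\theta_k(n)\ge\frac{nN}{2b_k(N+1)+4k}.
\]
\end{thm}

Angelini, Da Lozzo, F\"orster, and Schneck \cite{ADFS} found tight bounds on $b_k(n)$ for $2\le k\le5$. In particular, $b_2(n)\le 5n/3$, $b_4(n)\le2n$, and $b_5(n)\le9n/4$, which by Theorem \ref{thm:transfer} yield the corresponding entries of Table \ref{table:values}. For $k\ge6$ they proved that
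\[
\left\lfloor\sqrt{k/2}\right\rfloor n-O_k(1)\le b_k(n)\le\frac{125}{96}\sqrt k\,n,
\]
leaving a factor of about $1.84$. In Section \ref{sect:twolayer}, we close this gap.

\begin{thm}\label{thm:density}
For all $k\ge0$ and $n\ge2$, with $s=\lfloor\alpha_k\rfloor$,
\[
\frac s2\,(n-s)\le b_k(n)\le\frac{\alpha_k}{2}\,n .
\]
\end{thm}

The Crossing Lemma of \cite{ADFS} states that a two-layer graph with $n\ge4$ vertices and $m\ge125n/48$ edges has at least $cm^3/n^2$ crossings, where $c=4608/15625\approx0.295$. Our argument shows that the best constant, as $m/n\to\infty$, is $2/3$. Below, $\crg(H)$ denotes the number of crossing pairs of edges in a drawing $H$.

\begin{thm}\label{thm:crossing}
Let $H$ be a two-layer graph with $n$ vertices and $m$ edges. For every integer $s\ge1$,
\begin{equation}\label{eq:linear}
\crg(H)\ge\binom s2m-\binom{s+1}{3}n .
\end{equation}
For fixed $s$, large $n$, and any $m$ with $sn/2\le m\le(s+1)n/2$, this bound is attained up to an additive term $O_s(1)$. Moreover, if $m\ge n$, then
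\begin{equation}\label{eq:cubic}
\crg(H)\ge\frac23\cdot\frac{m(m-n/2)(m-n)}{n^2}.
\end{equation}
\end{thm}

\section{$k$-planar partitions of $K_n$}\label{sect:partitions}

\subsection{Proofs of Theorems \ref{thm:general} and \ref{thm:transfer}}\label{sect:transfer}

The ends of an edge divide the circle into two closed arcs, which we call its \emph{caps}. The \emph{size} of a cap is the number of sides of the $n$-gon that it spans. An edge is \emph{long} if both of its caps have size at least $L=\lfloor n/3\rfloor+1$. As in \cite{P25}, we cut along a shortest long edge.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Every vertex is incident to $n-2L+1=N$ long edges, so there are $nN/2$ of them. It suffices to show that a nonempty $k$-planar set $H$ of long edges has at most $b_k(N+1)+2k$ elements.

Let $A$ be a smallest cap of an edge of $H$, and let $e$ be that edge. By minimality, no other edge of $H$ has both ends in $A$. Hence every $g\in H$ that does not cross $e$, including $e$ itself, has a cap containing $A$. Denote its other cap by $B_g$. Among these edges, choose $f$ so that $B_f$ is smallest.

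Suppose that $g\in H$ crosses neither $e$ nor $f$. Then $B_g$ and $B_f$ are subarcs of $B_e$ that are nested or have disjoint interiors. In the second case, $A$, $B_f$, and $B_g$ would together span at least $3L>n$ sides. So $B_f\subseteq B_g$, by the choice of $f$. Therefore $g$ has one end in each of the two closed arcs between $A$ and $B_f$. These arcs are disjoint and contain at most $n-2L+2=N+1$ vertices in total. The edges $g$ under consideration thus cross exactly as in a two-layer graph on at most $N+1$ vertices, so there are at most $b_k(N+1)$ of them. At most $2k$ edges of $H$ cross $e$ or $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The upper bound is \eqref{eq:upper} with $s=r+1$. For the lower bound, write $\alpha=\alpha_k$ and assume that $n\ge6\alpha$, as otherwise there is nothing to prove. Then
\[
N\ge \frac n3-1\ge \frac{n(2\alpha-1)}{6\alpha}.
\]
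Also $k=r\alpha-r(r+3)/2\le\frac12(\alpha-\frac32)^2$ and $\alpha\ge2$, so $\alpha+4k\le\alpha(2\alpha-1)$. By Theorems \ref{thm:transfer} and \ref{thm:density},
\[
\theta_k(n)\ge\frac{nN}{\alpha N+\alpha+4k}\ge\frac n\alpha-\frac{n(\alpha+4k)}{\alpha^2N}\ge\frac n\alpha-6.\qedhere
\]
\end{proof}

\subsection{Exact values of $\theta_k(n)$}\label{sect:exact}

The preceding count loses $\Theta(k)$ edges on every page. To recover them we need a local form of Theorem \ref{thm:density}, which is best stated for lattice points. Throughout, $k\ge1$, $r=r(k)$, and $\alpha=\alpha_k$. Note that $r\ge2$ and
\begin{equation}\label{eq:kr}
k\ge r^2/4,\qquad r\alpha=k+\tfrac12r(r+3)\in\Z,\qquad r\alpha>2k.
\end{equation}

Let $\Lambda=\{(t,z)\in\Z^2: t\equiv z \pmod 2\}$. We call $t$ the \emph{level} and $z$ the \emph{position} of the point $(t,z)$. Two points $(t,z)$ and $(t',z')$ \emph{cross} if $|z-z'|>|t-t'|$. A finite set $H\subset\Lambda$ is \emph{$k$-planar} if each of its points crosses at most $k$ others. For $t\in\Z$, define the \emph{window}
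\[
I_t=\{t-r+1,\dots,t+r\},
\]
and let $M(t)$ be the number of points of $H$ with level in $I_t$. For $f\colon\Z\to\mathbb R$, put
\[
\Delta f(t)=\frac12\sum_{j\in I_t}\left(f(j)-\frac{f(t)+f(t+1)}2\right).
\]
If $H$ is nonempty, its two \emph{envelopes} and its \emph{width} are
\[
U(t)=\max_{(j,z)\in H}\bigl(z-|t-j|\bigr),\qquad V(t)=\min_{(j,z)\in H}\bigl(z+|t-j|\bigr),\qquad W=U-V.
\]
The width may be negative. The \emph{slack} of $H$ at $t$ is
\begin{equation}\label{eq:slack}
E(t)=2r\alpha-2M(t)+\Delta W(t).
\end{equation}

We use three lemmas. The first says that $H$ has at most $\alpha/2$ points per level in each window, up to the correction $\Delta W$. The second says that a set with little slack nearly fills a strip. The third is an inequality with no correction term, for two sets that touch. Lemmas \ref{lem:slack} and \ref{lem:touch} are proved in Section \ref{sect:local}, and Lemma \ref{lem:stable} in Appendix \ref{sect:stable}.

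\begin{lem}\label{lem:slack}
Let $H\subset\Lambda$ be nonempty and $k$-planar, and let $t\in\Z$. Then
\begin{enumerate}
\item[(a)] $|W(t+1)-W(t)|\le2$;
\item[(b)] $E(t)\ge0$ and $E(t)\ge2(k-M(t))$;
\item[(c)] at most $2k$ points of $H$ have a level $j$ with $|j-t|<|W(t)|/2$.
\end{enumerate}
\end{lem}

Call $H$ \emph{solid at $t$} if it has at least $0.9r$ points on the levels $t$ and $t+1$ together, and their positions lie in an interval of at most $1.1r$ integers.

\begin{lem}\label{lem:stable}
There are absolute constants $r_0$ and $C_0$ with the following property. Suppose that $r\ge r_0$, and let $H\subset\Lambda$ be nonempty and $k$-planar. Let $a\in\Z$ and $Q=\{a-5r,\dots,a+5r-1\}$. Then $H$ is solid at all but at most $C_0r^{-2}\sum_{t\in Q}E(t)$ of the integers $a,\dots,a+r-2$.
\end{lem}

\begin{lem}\label{lem:touch}
Let $H,H'\subset\Lambda$ be disjoint $k$-planar sets, with window counts $M$ and $M'$. If $(t,z)\in H$ and $(t+1,z')\in H'$ with $|z-z'|=1$, then $M(t)+M'(t)\le2r\alpha$.
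\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The second assertion follows from the first and \eqref{eq:upper}. The case $k=0$ is in \cite{BK79}, so let $k\ge1$. Suppose that $n>p_0\alpha$ and $\theta_k(n)<n/\alpha$. Allowing empty pages, we obtain a partition into $p=\max\{\theta_k(n),p_0\}$ pages, all $k$-planar, with
\[
p\ge p_0\qquad\text{and}\qquad n>p\alpha .
\]
We derive a contradiction when $p_0$ is large enough. All implied constants below are absolute.

The proof has four steps. In Step 1 we turn the pages into subsets of $\Lambda$. In Step 2 we bound their total width, and in Step 3 we use this bound to find a range of levels with very little slack. In Step 4 we arrange the sets in a cycle so that consecutive ones touch, and apply Lemma \ref{lem:touch}.

\paragraph{Step 1: From pages to lattice sets.}
Label the vertices by $\Z_n$ in cyclic order. A point $(t,z)\in\Lambda$ with $0<t<n$ \emph{represents} the directed edge from $x=(z-t)/2$ to $y=(z+t)/2$. The points representing a directed edge have the same level, and their positions form a residue class modulo $2n$. The reverse edge is represented by $(n-t,z+n)$. So the positions representing an undirected edge form a residue class modulo $n$.

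For two such points, the inequalities $x<x'<y<y'<x+n$ are equivalent to $|t-t'|<z'-z<\min\{t+t',2n-t-t'\}$. This minimum is at most $n$. Hence two points with $|z-z'|\le n$ represent crossing edges if and only if
\[
|t-t'|<|z-z'|<\min\{t+t',\,2n-t-t'\}.
\]
Call a level $t$ \emph{central} if $|t-n/2|<n/10$, and call an edge central if it is represented on a central level. For central $t$ and $t'$ we have $|t-t'|<n/5$, and the minimum above exceeds $4n/5$. So two points on central levels with $|z-z'|\le4n/5$ cross if and only if their edges cross.

Consider a page with more than $2k$ central edges. Fix one of them, $e$, and a point $(t_e,z_e)$ representing it. Represent each of the others, in one of its directions, by a point with $|z-z_e|\le n/2$, and let $H$ be the set of chosen points. More than $k$ of these edges, counting $e$, do not cross $e$, and their points satisfy $|z-z_e|<n/5$. An edge with $2n/5<|z-z_e|\le n/2$ would cross all of them, which is impossible. Thus any two positions in $H$ differ by at most $4n/5$, and $H$ is $k$-planar. The same holds for
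\[
H^*=\{(n-t,z+n):(t,z)\in H\},
\]
which represents the reversed edges. For a page with at most $2k$ central edges, form $H$ by choosing any one point for each central edge, define $H^*$ in the same way, and call both sets \emph{small}.

We have obtained $2p$ sets $H_1,\dots,H_{2p}$, which together represent each directed central edge exactly once. In particular, they have $n$ points in total on each central level. Write $M_i$, $W_i$, and $E_i$ for the functions of $H_i$. If $H_i$ is small, we instead set $W_i=0$ and define $E_i$ by \eqref{eq:slack}. By \eqref{eq:kr}, parts (a) and (b) of Lemma \ref{lem:slack} remain true for these sets.

Let $J$ be the set of integers $t$ such that all levels in $I_t$ are central. Since $n>pr$ and $p$ is large, $J$ is an interval of $T$ integers, where
\begin{equation}\label{eq:T}
T\ge n/5-2r\ge n/10\ge pr/10.
\end{equation}
Put $\Omega=\sum_iW_i$ and $\mathcal E=\sum_iE_i$. For $t\in J$ we have $\sum_iM_i(t)=2rn$, so \eqref{eq:slack} gives
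\begin{equation}\label{eq:sum}
\Delta\Omega(t)=\mathcal E(t)+4r(n-p\alpha)\ge\mathcal E(t)+4 .
\end{equation}
The inequality holds because $r(n-p\alpha)$ is a positive integer.

Write $f''(t)=f(t+1)-2f(t)+f(t-1)$. For $0\le a<r$,
\[
f(t+1+a)+f(t-a)-f(t+1)-f(t)=\sum_{b=1}^{a}\ \sum_{d=1-b}^{b}f''(t+d).
\]
Summing over $a$ shows that $\Delta f(t)=\sum_{|d|<r}c_df''(t+d)$, where the coefficients $c_d\ge0$ depend only on $r$ and have sum at most $r^3$. Therefore
\[
\Delta\Omega=\Phi'',\qquad\text{where}\qquad\Phi(t)=\sum_{|d|<r}c_d\,\Omega(t+d).
\]

\paragraph{Step 2: The total width.}
By Lemma \ref{lem:slack}(a), $|\Phi(t+1)-\Phi(t)|\le4pr^3$. Summing \eqref{eq:sum} over $J$ thus gives $\sum_{t\in J}\mathcal E(t)\le8pr^3$. Let $B_i$ be the number of $t\in J$ with $E_i(t)\ge k$. Since all slacks are nonnegative, \eqref{eq:kr} yields
\begin{equation}\label{eq:B}
\sum_iB_i\le32pr.
\end{equation}

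We record a consequence of Lemma \ref{lem:slack}(b).
\begin{itemize}
\item[$(*)$] If the windows $I_t$, for $t$ in some set $R$, together contain at most $2k$ points of $H_i$, then $E_i(t)\ge k$ for all but at most $8r$ elements of $R$.
\end{itemize}
Indeed, each level lies in $2r$ windows, so $\sum_{t\in R}M_i(t)\le4rk$, and $M_i(t)>k/2$ holds at most $8r$ times.

We claim that $w:=|W_i(t_0)|\le8(B_i+8r)$ for every $t_0\in J$. We may assume that $w>8r$, so $H_i$ is not small. Its positions differ by at most $4n/5$ and its levels are within $n/5$ of $t_0$, so $w\le4n/5\le8T$. Hence $R=\{t\in J:|t-t_0|\le w/8\}$ has at least $w/8$ elements. The levels in the corresponding windows are within $w/8+r<w/2$ of $t_0$. By Lemma \ref{lem:slack}(c) and $(*)$, we get $B_i\ge w/8-8r$, as claimed.

Together with \eqref{eq:B}, the claim gives $|\Omega|\le384pr$ on $J$. By Lemma \ref{lem:slack}(a), $|\Omega|\le400pr$ within distance $r$ of $J$. Thus
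\begin{equation}\label{eq:Phi}
|\Phi(t)|\le400pr^4\qquad\text{for }t\in J.
\end{equation}

\paragraph{Step 3: Levels with little slack.}
Let $J'$ be obtained from $J$ by removing $\lfloor T/4\rfloor$ integers at each end. By \eqref{eq:sum}, $\Phi$ is convex on $J$. So \eqref{eq:Phi} implies that its first differences at the two ends of $J'$ are $O(pr^4/T)$ in absolute value. By \eqref{eq:T},
\[
\sum_{t\in J'}\Phi''(t)=O(r^3).
\]
The interval $J'$ contains at least $\lfloor p/200\rfloor$ disjoint blocks of $10r$ consecutive integers. By \eqref{eq:sum}, one of these blocks, say $Q$, satisfies
\begin{equation}\label{eq:block}
40r+\sum_{t\in Q}\mathcal E(t)\le \frac{Cr^3}{p},
\end{equation}
where $C$ is an absolute constant.

For large $p_0$, this has three consequences. First, $r^2\ge40p/C$, so $r\ge r_0$. Second, no $H_i$ is small, since by $(*)$ a small set would contribute at least $2rk\ge r^3/2$ to the sum in \eqref{eq:block}. Third, Lemma \ref{lem:stable} now applies to every $H_i$, and the total number of exceptions is at most $C_0Cr/p<r-1$. So there is a $t\in Q$ at which all of $H_1,\dots,H_{2p}$ are solid.

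\paragraph{Step 4: A cycle of touching sets.}
Let $S_i\subset\Z_{2n}$ consist of the positions, modulo $2n$, of the points of $H_i$ on the levels $t$ and $t+1$. These two levels use opposite parities, so $S_1,\dots,S_{2p}$ partition $\Z_{2n}$. Each $S_i$ has at least $0.9r$ elements and lies in an arc $A_i$ of at most $1.1r$ elements. In particular, $|A_i\setminus S_i|\le0.2r$.

Let $m_i$ be a median of $S_i$ along $A_i$. Each of the two closed subarcs from $m_i$ to an end of $A_i$ contains at least $0.45r$ elements of $S_i$. We claim that $m_i\notin A_j$ for $j\ne i$. The arc $A_j$ is not contained in $A_i$, because $|S_j|>0.2r$. So if it contained $m_i$, it would contain one of these two subarcs, contradicting $|A_j\setminus S_j|\le0.2r$.

Renumber the sets so that $m_1,\dots,m_{2p}$ occur in this cyclic order, with indices modulo $2p$. Every position between $m_i$ and $m_{i+1}$ belongs to $S_i\cup S_{i+1}$, for if it belonged to another $S_j$, then $A_j$ would contain $m_i$ or $m_{i+1}$. Hence some element of $S_i$ is adjacent to an element of $S_{i+1}$. After translating the positions of $H_{i+1}$ by a multiple of $2n$, we may apply Lemma \ref{lem:touch} to $H_i$ and $H_{i+1}$, in one of the two orders. (They are disjoint because they represent different directed edges.) We obtain $M_i(t)+M_{i+1}(t)\le2r\alpha$ for all $i$. Adding these $2p$ inequalities gives $4rn\le4pr\alpha$, contrary to $n>p\alpha$.
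\end{proof}

\subsection{Local crossing numbers for fixed $p$}\label{sect:fixed}

\begin{proof}[Proof of Theorem \ref{thm:lcr}]
The upper bound follows from \eqref{eq:upper}, as $\lceil n/s\rceil\le p$. The lower bound is trivial for $s=2$, so let $s\ge3$ and $k=\lcr_p(K_n)$. If $n>p\alpha_k$, then Theorem \ref{thm:exact} would give $\theta_k(n)>p$. Thus $n\le p\alpha_k$.

The expression $k/\tau+(\tau+3)/2$ increases from $\tau$ to $\tau+1$ exactly when $k<\binom{\tau+1}2$. Its minimum over the positive integers $\tau$ is therefore $\alpha_k$. Taking $\tau=s-2$ gives
\[
s-\frac jp=\frac np\le\frac{k}{s-2}+\frac{s+1}{2},
\]
which rearranges to the stated bound.
\end{proof}

\section{Counting edges on two layers}\label{sect:twolayer}

We number the vertices on each layer from left to right, and write $(x,y)$ for the edge joining the upper vertex $x$ to the lower vertex $y$. Two edges $(x,y)$ and $(x',y')$ cross exactly when $(x-x')(y-y')<0$. The map $(x,y)\mapsto(x+y,\,y-x)$ turns this into the crossing relation on $\Lambda$. Sections \ref{sect:construct} and \ref{sect:upper} prove Theorems \ref{thm:density} and \ref{thm:crossing}, and Section \ref{sect:local} proves the local inequalities used above.

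\subsection{Lower bounds for $b_k(n)$: consecutive diagonals}\label{sect:construct}

The construction is the two-layer analogue of \eqref{eq:upper}; compare also \cite{ADFS}. Place $\lfloor n/2\rfloor$ vertices on the upper layer and $\lceil n/2\rceil$ on the lower one. For $i\ge0$, \emph{diagonal $i$} consists of the edges $(x,x+i)$. It has between $\lfloor n/2\rfloor-i$ and $\lfloor n/2\rfloor$ edges. Edges on the same diagonal do not cross, and an edge on diagonal $i$ crosses at most $|i-i'|-1$ edges on diagonal $i'\neq i$.

The diagonals $0,\dots,s-1$ together have at least $s(n-s)/2$ edges. Among these, an edge on diagonal $i$ is crossed at most
\[
\binom i2+\binom{s-1-i}2\le\binom{s-1}2
\]
times. With $s=\lfloor\alpha_k\rfloor=r+1$, this proves the lower bound in Theorem \ref{thm:density}.

Now fix $s$, let $n$ be large, and let $sn/2\le m\le(s+1)n/2$. Insert $m$ edges by filling the diagonals $0,1,2,\dots$ in order. An edge on diagonal $i$ crosses at most $\binom i2$ earlier edges. We use $m-sn/2+O_s(1)$ edges of diagonal $s$, $O_s(1)$ edges of diagonal $s+1$, and none of any later diagonal. So the number of crossings is at most
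\begin{equation}\label{eq:interpolate}
\frac n2\binom s3+\left(m-\frac{sn}2\right)\binom s2+O_s(1)=\binom s2m-\binom{s+1}3n+O_s(1).
\end{equation}
This is the sharpness statement in Theorem \ref{thm:crossing}.

\subsection{Upper bounds for $b_k(n)$: removing last edges}\label{sect:upper}

Let $H$ be a two-layer graph with $a$ upper vertices, $b$ lower vertices, and $m$ edges, and let $n=a+b$. Call $(x,y)\in H$ a \emph{last edge} if $y$ is the rightmost neighbor of $x$. There are at most $a$ last edges. Removing an extreme edge at each vertex is a familiar device for geometric graphs, usually attributed to Perles. The next lemma counts the crossings that it destroys.

\begin{lem}\label{lem:last}
Let $H'$ be the set of edges of $H$ that are not last. For every integer $\tau\ge1$, the number of crossings between last edges and edges of $H'$ is at least
\[
\tau|H'|-\binom{\tau+1}2b.
\]
\end{lem}

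\begin{proof}
If $(x,y),(x',y)\in H'$ and $x<x'$, then the last edge at $x$ ends to the right of $y$, so it crosses $(x',y)$. This crossing determines $x$, $x'$, and $y$. Hence there are at least $\sum_y\binom{d_y}2$ crossings of the required kind, where $d_y$ is the degree of the lower vertex $y$ in $H'$. Finally,
\[
\binom d2-\tau d+\binom{\tau+1}2=\frac{(d-\tau)(d-\tau-1)}2\ge0
\]
for every integer $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Only the upper bound remains. If $H$ is $k$-planar, then Lemma \ref{lem:last} with $\tau=r$ gives
\[
ka\ge r(m-a)-\binom{r+1}2b .
\]
The same inequality holds with the layers exchanged. Their sum is $kn\ge2rm-rn-\binom{r+1}2n$, that is, $m\le\alpha_kn/2$.
\end{proof}

To count all crossings we delete edges successively, as in \cite{PT97} and \cite{ADFLS}, except that we remove all last edges at once.

\begin{proof}[Proof of Theorem \ref{thm:crossing}]
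Let $H_0=H$, and obtain $H_j$ from $H_{j-1}$ by removing its last edges. Then $|H_j|\ge m-ja$. Apply Lemma \ref{lem:last} to $H_{j-1}$ with $\tau=s-j$. No crossing is counted in two rounds, so
\[
\crg(H)\ge\sum_{j=1}^{s-1}\left((s-j)(m-ja)-\binom{s-j+1}2b\right)=\binom s2m-\binom{s+1}3(a+b).
\]
This is \eqref{eq:linear}. For \eqref{eq:cubic}, take $s=\lfloor 2m/n\rfloor$ and let $\varphi(u)=u(u-1)(u-2)/6$. As in \eqref{eq:interpolate}, the right side of \eqref{eq:linear} is $n/2$ times the value at $2m/n$ of the linear function that agrees with $\varphi$ at $s$ and $s+1$. Since $\varphi$ is convex on $[1,\infty)$, this is at least $\frac n2\varphi(2m/n)$, which is the right side of \eqref{eq:cubic}.
\end{proof}

\subsection{Local upper bounds: proofs of Lemmas \ref{lem:slack} and \ref{lem:touch}}\label{sect:local}

We return to the notation of Section \ref{sect:exact}. The envelope $U$ now plays the role of the last edges.

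\begin{proof}[Proof of Lemma \ref{lem:slack}]
Each function $t\mapsto z-|t-j|$ in the definition of $U$ is $1$-Lipschitz and has the parity of $t$. Hence $U(t)\equiv t\pmod2$ and $|U(t+1)-U(t)|=1$. The same holds for $V$, which proves (a). Note also that every $(t,z)\in H$ satisfies $V(t)\le z\le U(t)$.

Next we show that, for every $t$,
\begin{equation}\label{eq:quadrant}
\bigl|\{(j,z)\in H: z<U(t)-|j-t|\}\bigr|\le k.
\end{equation}
Choose $(j_0,z_0)\in H$ with $U(t)=z_0-|t-j_0|$. Each point counted in \eqref{eq:quadrant} has $z_0-z>|t-j_0|+|j-t|\ge|j-j_0|$, so it crosses $(j_0,z_0)$. This proves \eqref{eq:quadrant}. Symmetrically, at most $k$ points of $H$ have $z>V(t)+|j-t|$.

If $W(t)\ge0$, every point of $H$ with $|j-t|<W(t)/2$ is of one of these two kinds. If $W(t)<0$, no point of $H$ has $|j-t|<|W(t)|/2$, because each $(j,z)\in H$ gives $W(t)\ge-2|j-t|$. This proves (c).

For (b), write $E=E^++E^-$, where
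\begin{equation}\label{eq:Eplus}
E^+(t)=r\alpha-M(t)+\Delta U(t),\qquad E^-(t)=r\alpha-M(t)-\Delta V(t).
\end{equation}
The reflection $z\mapsto-z$ exchanges $E^+$ and $E^-$, so it suffices to show that $E^+(t)\ge\max\{0,k-M(t)\}$.

Let $t^*$ be the element of $\{t,t+1\}$ at which $U$ is larger. For $j\in\Z$, put
\[
c(t,j)=U(t^*)-|j-t^*|.
\]
Then $c(t,j)\equiv j\pmod 2$ and $c(t,j)\le U(j)$. On level $j$, let
\begin{itemize}
\item $h(j)$ be the number of points of $H$;
\item $X(t,j)$ be the number of points of $H$ with position less than $c(t,j)$;
\item $Y(t,j)$ be the number of points of $\Lambda\setminus H$ with position in $[c(t,j),U(j)]$.
\end{itemize}
These quantities satisfy
\begin{equation}\label{eq:level}
h(j)=X(t,j)-Y(t,j)+\frac{U(j)-c(t,j)}2+1 .
\end{equation}
Sum \eqref{eq:level} over $j\in I_t$. Since $U(t^*)=\frac12(U(t)+U(t+1)+1)$ and $\sum_{j\in I_t}|j-t^*|=r^2$, we get
\[
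M(t)=\sum_{j\in I_t}\bigl(X(t,j)-Y(t,j)\bigr)+\Delta U(t)+\frac{r(r+3)}2 .
\]
By \eqref{eq:kr}, this says that
\[
E^+(t)=k-\sum_{j\in I_t}X(t,j)+\sum_{j\in I_t}Y(t,j).
\]
In particular $E^+(t)\ge k-M(t)$. Moreover, $\sum_{j\in\Z}X(t,j)\le k$ by \eqref{eq:quadrant} applied to $t^*$, so
\begin{equation}\label{eq:XY}
E^+(t)\ge\sum_{j\notin I_t}X(t,j)+\sum_{j\in I_t}Y(t,j)\ge0 .
\end{equation}
This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:touch}]
Let $P$ and $P'$ be the sets of points of $\Lambda$ with level in $I_t$ that do not cross $(t,z)$ and $(t+1,z')$, respectively. Let $1\le d\le r$. On level $t+d$, the set $P$ has $d+1$ points and contains all points of $P'$. On level $t+1-d$, the set $P'$ has $d+1$ points and contains all points of $P$. Thus $|P\cup P'|=r(r+3)$. Within the window, at most $k$ points of $H$ lie outside $P$, and at most $k$ points of $H'$ lie outside $P'$. As $H$ and $H'$ are disjoint,
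\[
M(t)+M'(t)\le2k+r(r+3)=2r\alpha.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:stable}}\label{sect:stable}

We keep the notation from the proof of Lemma \ref{lem:slack}. Let $\varepsilon\in(0,1)$ be a small absolute constant, to be fixed below; implied constants do not depend on it. Set $r_0=\max\{40,1/\varepsilon\}$, $C_0=6/\varepsilon^2$, and $\ell=\lceil\varepsilon r\rceil$. Then $\ell\le r$ and $\varepsilon r\le\ell\le2\varepsilon r$. Let $S^\pm=\sum_{t\in Q}E^\pm(t)$. We may assume that $S^++S^-\le\varepsilon^2r^3$, since otherwise the lemma allows more than $r$ exceptions.

\paragraph{The error on one level.}
For $j\in\Z$, define
\[
D(j)=\sum_{t\in Q:\ j\notin I_t}X(t,j)+\sum_{t\in Q:\ j\in I_t}Y(t,j),\qquad\omega(j)=\frac{D(j)}{\ell}+2\ell .
\]
By \eqref{eq:XY}, $\sum_jD(j)\le S^+$.

When $t$ increases by one, $U(t^*)$ changes by at most $1$ and $t^*$ by at most $2$. By parity, $c(t,j)$ changes by at most $2$. Hence $X(t,j)$ and $Y(t,j)$ each change by at most $1$.

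Let $a-r\le j<a+3r$. We have $j\in I_t$ exactly when $j-r\le t<j+r$. So within distance $\ell$ of either of the integers $j\pm r$, there are $\ell$ values of $t$ with $j\in I_t$ and $\ell$ values with $j\notin I_t$, all in $Q$. Averaging $Y(t,j)$ over the former and $X(t,j)$ over the latter gives, for either choice of sign,
\begin{equation}\label{eq:omega}
X(j\pm r,j)+Y(j\pm r,j)\le\omega(j).
\end{equation}
Put $\beta(j)=U(j)-2h(j)$. Since
\begin{equation}\label{eq:c}
c(j\pm r,j)=U(j\pm r)-r+O(1),
\end{equation}
it follows from \eqref{eq:level} and \eqref{eq:omega} that, again for either sign,
\begin{equation}\label{eq:beta}
\beta(j)=U(j\pm r)-r+O(\omega(j)).
\end{equation}

\paragraph{The drift of the envelope.}
By \eqref{eq:Eplus} and $|U(t+1)-U(t)|=1$, for every $t$ we have
\[
rU(t)=r\alpha-E^+(t)+\frac12\sum_{j\in I_t}\beta(j)+O(r).
\]
Let $a\le t<a+r$, and subtract this identity from the one for $t+r$:
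\[
r\bigl(U(t+r)-U(t)\bigr)=E^+(t)-E^+(t+r)+\frac12\sum_{i=t+1}^{t+r}\bigl(\beta(i+r)-\beta(i-r)\bigr)+O(r).
\]
By \eqref{eq:beta}, $\beta(i\pm r)=U(i)-r+O(\omega(i\pm r))$. The main terms cancel, and the $2r$ levels $i\pm r$ are distinct. So the sum is $O(S^+/\ell+r\ell)=O(\varepsilon r^2)$, and
\begin{equation}\label{eq:drift}
|U(t+r)-U(t)|\le\frac{E^+(t)+E^+(t+r)}r+O(\varepsilon r).
\end{equation}

\paragraph{Typical levels.}
Call a level $t$ with $a\le t<a+r$ \emph{exceptional} if one of $D(t)$, $E^+(t)$, and $E^+(t+r)$ exceeds $\varepsilon^2r^2$. There are at most $3S^+/(\varepsilon^2r^2)$ such levels. For any other $t$ in this range, \eqref{eq:omega}, \eqref{eq:c}, and \eqref{eq:drift} give
\[
X(t+r,t)+Y(t+r,t)=O(\varepsilon r)\qquad\text{and}\qquad c(t+r,t)=U(t)-r+O(\varepsilon r).
\]
Hence the set of positions of $H$ on level $t$ differs in $O(\varepsilon r)$ elements from the progression
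\[
P^+=\{U(t)-2i:0\le i\le\lfloor r/2\rfloor\}.
\]
Fix $\varepsilon$ so that this symmetric difference has at most $r/100$ elements. By reflection, apart from at most $3S^-/(\varepsilon^2r^2)$ further exceptional levels, the same is true for
\[
P^-=\{V(t)+2i:0\le i\le\lfloor r/2\rfloor\}.
\]

For all but at most $C_0(S^++S^-)/r^2$ of the integers $t\in\{a,\dots,a+r-2\}$, neither $t$ nor $t+1$ is exceptional in either sense. For such $t$, the two levels contain at least $2(r/2-r/100)\ge0.9r$ points of $H$. The progressions $P^+$ and $P^-$ of level $t$ differ in at most $r/50$ elements, so one is a translate of the other by at most $r/50$. Thus $U(t)-V(t)\le1.02r$. All positions of $H$ on the levels $t$ and $t+1$ lie in $[V(t)-1,U(t)+1]$, which contains at most $1.02r+3\le1.1r$ integers. So $H$ is solid at $t$. \qed

\end{document}
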